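\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\title{Growth in $\SL_3(\mathbb{Z}/p\mathbb{Z})$ without dimensional estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ generate $G=\SL_3(\mathbb{Z}/p\mathbb{Z})$. Helfgott showed that
$|A\cdot A\cdot A|\gg|A|^{1+\delta}$ unless $A$ is nearly as large as $G$.
We give a short proof of his theorem, using linear algebra, counting and the
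Cauchy--Schwarz inequality. It needs no sum-product theorem, no Larsen--Pink
inequality and no algebraic geometry. The same proof works in
$\SL_n(\mathbb{F}_q)$ for all $n\geq 2$ and all $q$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Growth in linear groups}
How much larger than $A$ must $A\cdot A\cdot A$ be, if $A$ generates a finite
simple group? Helfgott obtained a power gain in
$\SL_2(\mathbb{Z}/p\mathbb{Z})$ \cite{He1} and then in
$\SL_3(\mathbb{Z}/p\mathbb{Z})$ \cite{He2}. The proof for $\SL_3$ combines
sum-product estimates, the Balog--Szemer\'edi--Gowers theorem, effective
algebraic geometry and a case-by-case study of subgroups.

Breuillard, Green and Tao \cite{BGT} and, independently, Pyber and Szab\'o
\cite{PS} extended the theorem to groups of Lie type of bounded rank. Their
argument, of which there are accounts in \cite{He3} and \cite{T2}, is the
simplest earlier proof that we know, even for $\SL_3$. It has two halves.
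One is a brief \emph{pivot argument} on maximal tori. The other, where most
of the work lies, is a \emph{dimensional estimate}
\begin{equation}\label{eq:LP}
|A\cap W|\ll |A^k|^{\dim W/\dim G}
\end{equation}
for subvarieties $W$ of bounded degree. Such estimates originate in
\cite{LP}, \cite{HW} and \cite{He2}; effective versions are in \cite{BDH1}
and \cite{BDH2}. Their proofs rely on the dimensions and degrees of images
and fibres of morphisms.

That argument depends on the exponents in \eqref{eq:LP}. If
$A\subset\SL_3$ does not grow, \eqref{eq:LP} shows that the centraliser $T$
of a regular element of $A^4$ contains roughly $|A|^{1/4}$ elements of $A^2$,
and that at most roughly $|A|^{1/8}$ of them have a repeated eigenvalue. The
pivot argument works because $1/4>1/8$.

We shall show that the exponents can be dispensed with. It is enough to know
that a hypersurface contains a proportion of at most $|A|^{-c}$ of a
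non-growing set, for \emph{some} $c>0$. This much weaker fact has a short
combinatorial proof.

\subsection{Main result}
Our goal is the main theorem of \cite{He2}.

\begin{main}[Helfgott]
For every $\epsilon>0$ there is a $\delta>0$ with the following property.
If $p$ is prime, $A$ generates $G=\SL_3(\mathbb{Z}/p\mathbb{Z})$ and
$|A|<|G|^{1-\epsilon}$, then
\[
|A\cdot A\cdot A|\gg|A|^{1+\delta}.
\]
The implied constant is absolute.
\end{main}

Nothing in our proof becomes easier for $n=3$ or for prime fields, so we
prove the following statement, which is also known \cite{BGT}, \cite{PS}.

\begin{thm}\label{thm:general}
For every $n\geq2$ there is a $\delta_0>0$ such that, for every prime power
$q$ and every generating set $A$ of $G=\SL_n(\F)$,
\[
|A\cdot A\cdot A|\gg_n |A|\cdot
\min\left(\frac{|G|}{|A|},\,|A|^{\delta_0}\right)^{1/3}.
\]
\end{thm}

\subsection{Outline}
\subsubsection{Plan of proof}
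Suppose that $A=A^{-1}$ does not grow. In \S\ref{sec:escape} we show that $A$
cannot concentrate on a proper subset $X$ of $G$ cut out by equations of low
degree. The set $X$ has many distinct translates by short words in $A$. If
$A$ concentrated on $X$, two of these would have a large intersection, and
$A$ would concentrate on a set cut out by more equations. This can be
repeated only a bounded number of times.

The central step is in \S\ref{sec:tori}. Let $T$ be the centraliser of a
regular element $g\in A^4$, and let $S=T\cap A^2$. Suppose that a positive
proportion of the elements of $S$ have the same $i$th and $j$th eigenvalues.
Translating them, we obtain $\gg|S|$ \emph{regular} elements of $T$ whose
$i$th and $j$th eigenvalues have a fixed ratio. Each of these has at least
$|A|/|S|$ conjugates under $A$. The unknown number $|S|$ cancels, and we have
found $\gg|A|$ elements of $A^{10}$ on one hypersurface. This contradicts
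\S\ref{sec:escape}.

Hence nearly all of $S$ is regular. The pivot argument now shows that $A$ is
large, and large sets grow by quasirandomness (\S\ref{sec:large}).

\subsubsection{Tools and their sources}
Apart from basic algebra, we quote only the classical description of the
normal subgroups of $\SL_n(\F)$. Everything else is proved here, including
several known ingredients.

The pivot argument in Corollary \ref{cor:pivot} is that of \cite{BGT} and
\cite{PS}, which builds on \cite{He2}. Playing centralisers against conjugacy
classes is Helfgott's idea \cite{He1}, \cite[Prop.~5.8]{He2}. Lemma
\ref{lem:ruzsa} goes back to Ruzsa (see \cite{T1}, \cite{He1}). The material
in \S\ref{sec:large} is due to Gowers \cite{Go} and Babai, Nikolov and Pyber
\cite{BNP}, \cite{NP}; see also \cite{SX} and \cite{LS}.

Descent through intersections of translates is the method of \emph{escape
from subvarieties} \cite{EMO}, \cite[\S4.1]{He2}. Controlling such a descent
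by chains of linear spaces is a familiar device (see, e.g., \cite{BGGT}). So
is the principle that many large translates must overlap, which is basic to
\cite{Hr}. As a statement, Proposition \ref{prop:nonconc} is a weak form of
\eqref{eq:LP}.

What we have not seen elsewhere is the direct proof of that proposition and,
above all, Proposition \ref{prop:key}, which makes so weak an estimate
sufficient.

\section{Notation and preliminaries}

\subsection{General notation}
For a subset $A$ of a group, $A^k$ is the set of products of $k$ elements of
$A$, and $A^0=\{1\}$. We call $A$ \emph{symmetric} if $1\in A=A^{-1}$. We fix
$n\geq2$, and all implied constants may depend on $n$.

\subsection{Arithmetic combinatorics}

\begin{lem}\label{lem:ruzsa}
Let $A$ be a non-empty finite subset of a group, and let $K=|A^3|/|A|$.
\begin{enumerate}
\item[(a)] We have $|(A\cup A^{-1}\cup\{1\})^3|\leq27K^3|A|$.
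\item[(b)] If $A$ is symmetric, then $|A^k|\leq K^{k-2}|A|$ for all $k\geq3$.
\end{enumerate}
\end{lem}
\begin{proof}
For finite sets $X,Y,Z$ we have Ruzsa's inequality
\[
|X|\,|YZ|\leq|YX|\,|X^{-1}Z|.
\]
Indeed, if we fix a factorisation $w=y_wz_w$ of each $w\in YZ$, then
$(x,w)\mapsto(y_wx,\,x^{-1}z_w)$ is injective.

Take $(X,Y,Z)$ to be $(A,A^2,A^{-1})$, $(A^{-1},A^{-1},A^2)$ and
$(A,A,A^{-1}A)$ in turn. We get $|AAA^{-1}|\leq K^2|A|$, then
$|A^{-1}A^{-1}A|=|A^{-1}AA|\leq K^2|A|$, and then $|AA^{-1}A|\leq K^3|A|$.
Taking inverses, we see that all eight products $A^{\pm1}A^{\pm1}A^{\pm1}$
have size at most $K^3|A|$. The same bound follows for shorter products,
and this gives (a).

For (b), the choice $(A,A^{k-1},A^2)$ gives $|A^{k+1}|\leq K|A^k|$.
\end{proof}

\subsection{Regular elements and tori}\label{subs:tori}
From here to the end of \S\ref{sec:large}, we let $G=\SL_n(\F)$ with
$q>2n^2$. By the theorem of Jordan and Dickson \cite[Ch.~4]{Ta}, \emph{every
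proper normal subgroup of $G$ consists of scalar matrices}. Such a subgroup
has at most $n$ elements.

An element $g\in G$ is \emph{regular} if it has $n$ distinct eigenvalues in
$\Fb$. Its centraliser $T=C(g)$ in $G$ is then called a \emph{torus}. It
consists of the elements of $G$ that are diagonal in a basis of eigenvectors
of $g$ over $\Fb$. Three facts follow.
\begin{enumerate}
\item[(T1)] If $t\in T$ is regular, then $C(t)=T$. Thus each regular element
lies in exactly one torus.
\item[(T2)] A conjugacy class of $G$ meets $T$ in at most $n!$ elements.
\item[(T3)] We have $|T|\leq n(q^n-1)/(q-1)\leq2nq^{n-1}$.
\end{enumerate}
For (T3), note that the matrices over $\F$ commuting with $g$ form a vector
space of dimension $n$. Each line through $0$ in this space contains at most
$n$ matrices of determinant $1$.

\subsection{Flats}
Let $V$ be the vector space of functions $G\to\Fb$ given by polynomials of
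degree at most $n(n-1)$ in the matrix entries. Then
\[
\dim V\leq r:=\binom{2n^2-n}{n^2}.
\]
A \emph{flat} is the set of common zeros in $G$ of a subset of $V$. The
\emph{rank} $\rk X$ of a flat $X$ is the dimension of the space $V|_X$ of
restrictions to $X$. Ranks lie between $0$ and $r$, and $\emptyset$ is the
only flat of rank $0$.

\begin{lem}\label{lem:flats}
\mbox{}
\begin{enumerate}
\item[(a)] Intersections of flats are flats. Left and right translates of a
flat are flats of the same rank.
\item[(b)] If $X\subsetneq Y$ are flats, then $\rk X<\rk Y$.
\item[(c)] The intersection of a non-empty family of flats equals the
intersection of some $r$ of its members, not necessarily distinct.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $V$ is invariant under left and right translation. In
(b), some $f\in V$ vanishes on $X$ but not on $Y$, so the surjection
$V|_Y\to V|_X$ has a non-zero kernel. For (c), start from $G$ and keep
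intersecting with members of the family that make the set smaller. By (b),
this stops after at most $r$ steps.
\end{proof}

For $\theta\in\Fb^{\,*}$, let $Z_\theta$ be the set of $g\in G$ whose
eigenvalues $\lambda_1,\dots,\lambda_n$, listed with multiplicity, satisfy
$\lambda_i=\theta\lambda_j$ for some $i\neq j$. This set is invariant under
conjugation, and $Z_1$ is the set of non-regular elements.

\begin{lem}\label{lem:Z}
Each $Z_\theta$ is a flat, and $Z_\theta\neq G$.
\end{lem}
\begin{proof}
The product $\prod_{i\neq j}(\lambda_i-\theta\lambda_j)$ is symmetric and
homogeneous of degree $n(n-1)$. The $k$th elementary symmetric function of
the $\lambda_i$ is a form of degree $k$ in the entries of $g$. Hence the
product, as a function of $g$, lies in $V$.

The matrix $\diag(x^{n-1},x^{n-3},\dots,x^{1-n})$ lies in $Z_\theta$ only if
$x^{2m}=\theta$ for some $m$ with $0<|m|<n$. This holds for at most
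$2n(n-1)<q-1$ values of $x\in\F^*$.
\end{proof}

\section{Escape and non-concentration}\label{sec:escape}

In this section and the next, $A$ is a symmetric generating set of $G$. We
first show that a flat has many translates by short words in $A$.

\begin{lem}\label{lem:translates}
Let $X$ be a flat other than $\emptyset$ and $G$. Then there are at least
$(|A|/n)^{1/r}$ distinct sets of the form $aX$ with $a\in A^r$.
\end{lem}
\begin{proof}
The stabiliser
\[
H=\{g\in G:gX=X\}=\bigcap_{x\in X}Xx^{-1}
\]
is both a flat and a proper subgroup of $G$. The subgroups
$H_k=\bigcap_{a\in A^k}aHa^{-1}$, $k\geq0$, form a decreasing sequence of
flats. By Lemma \ref{lem:flats}(b), $H_k=H_{k+1}$ for some $k<r$. Now
\[
H_{k+1}=\bigcap_{a\in A}aH_ka^{-1},
\]
so $A$ normalises $H_k$. Thus $H_k$ is a proper normal subgroup of $G$, and
$|H_k|\leq n$.

By Lemma \ref{lem:flats}(c), $H_k=\bigcap_{i=1}^ra_iHa_i^{-1}$ for some
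$a_1,\dots,a_r\in A^k$. Therefore the tuple $(aa_1X,\dots,aa_rX)$ determines
the coset $aH_k$. As $a$ runs over $A$, the tuple takes at least $|A|/n$
values. Since $aa_i\in A^r$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:nonconc}
Let $c=1/(r2^r)$. For every flat $X\neq G$ and every $k\geq1$,
\[
|A^k\cap X|\leq2\,(n/|A|)^{c}\,|A^{k+r^2}|.
\]
\end{prop}
\begin{proof}
Put $M=|A^{k+r^2}|$ and $L=\lceil(|A|/n)^{1/r}\rceil$. For $0\leq j\leq r$,
put $B_j=A^{k+(r-j)r}$ and
\[
\rho_j=\frac1M\max\{|B_j\cap X|:X\neq G\text{ a flat},\ \rk X\leq j\}.
\]
Then $\rho_0=0$ and $\rho_j\leq1$. We claim that
\begin{equation}\label{eq:recur}
\rho_j^2\leq\frac1L+\rho_{j-1}\qquad(1\leq j\leq r).
\end{equation}

Let $X$ attain the maximum defining $\rho_j$, and let $Y=B_j\cap X$. We may
assume that $X\neq\emptyset$. By Lemma \ref{lem:translates}, there are
$a_1,\dots,a_L\in A^r$ for which the sets $a_iX$ are distinct. The sets
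$a_iY$ all lie in $B_{j-1}$, which has at most $M$ elements. If $i\neq i'$,
then $a_iX\cap a_{i'}X$ is a flat strictly contained in $a_iX$, and so has
rank at most $j-1$. Hence $|a_iY\cap a_{i'}Y|\leq\rho_{j-1}M$. The
Cauchy--Schwarz inequality, applied to $\sum_i1_{a_iY}$, gives
\[
(L\rho_jM)^2\leq M\sum_{i,i'}|a_iY\cap a_{i'}Y|
\leq M\,(LM+L^2\rho_{j-1}M).
\]
This is \eqref{eq:recur}.

It follows by induction that $\rho_j\leq2L^{-1/2^j}$, since
$1/L+2L^{-1/2^{j-1}}\leq4L^{-1/2^{j-1}}$. The case $j=r$ gives the
proposition.
\end{proof}

\section{Tori and conjugacy classes}\label{sec:tori}

Define
\begin{equation}\label{eq:eta}
\eta=\binom n2\,n!\,r\cdot\max_\theta\frac{|A^{10}\cap Z_\theta|}{|A|}.
\end{equation}
This is positive, because $1\in Z_1$. By \S\ref{sec:escape}, it is small
when $A$ does not grow.

\subsection{Non-regular elements of a torus}
The next proposition replaces the comparison of exponents described in the
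introduction.

\begin{prop}\label{prop:key}
Let $g\in A^4$ be regular, and let $S=C(g)\cap A^2$. Then at most $\eta|S|$
elements of $S$ are non-regular.
\end{prop}
\begin{proof}
Diagonalise $T=C(g)$ over $\Fb$, and write $\lambda_1(t),\dots,\lambda_n(t)$
for the diagonal entries of $t\in T$. Fix $i<j$, and put
\[
D=\{d\in S:\lambda_i(d)=\lambda_j(d)\},\qquad
\theta=\lambda_i(g)/\lambda_j(g).
\]
Note that $1\in D$. We shall bound $|D|$.

By Lemma \ref{lem:flats}(c), there are $d_1,\dots,d_r\in D$ such that
\[
\bigcap_{d\in D}d^{-1}Z_1=\bigcap_{l=1}^rd_l^{-1}Z_1.
\]
For each $d\in D$, the element $d^{-1}g$ lies outside $d^{-1}Z_1$, as $g$ is
regular. It therefore lies outside some $d_l^{-1}Z_1$; that is, $d_ld^{-1}g$
is regular. By the pigeonhole principle, there is an $l$ for which the set
$R$ of regular elements of $d_lD^{-1}g$ satisfies
\[
|R|\geq|D|/r.
\]
Every $t\in R$ lies in $T\cap A^8$ and satisfies
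$\lambda_i(t)=\theta\lambda_j(t)$. So we have a map
\[
A\times R\to A^{10}\cap Z_\theta,\qquad(a,t)\mapsto ata^{-1}.
\]

Each fibre of this map has at most $n!\,|S|$ elements. Indeed, by (T2),
$ata^{-1}$ determines $t$ up to $n!$ possibilities. Moreover, if
$ata^{-1}=a_0ta_0^{-1}$ with $a,a_0\in A$, then
$a_0^{-1}a\in C(t)\cap A^2$, which equals $S$ by (T1). Consequently
\[
|A|\cdot\frac{|D|}{r}\leq n!\,|S|\cdot|A^{10}\cap Z_\theta|.
\]
Summing over the $\binom n2$ pairs $i<j$ completes the proof.
\end{proof}

\subsection{The pivot argument}

\begin{cor}\label{cor:pivot}
If $\eta\leq1/2$, then
\[
|A^2|\gg\frac{|G|}{\eta\,q^{n-1}}.
\]
\end{cor}
\begin{proof}
Let $g\in A^4$ be regular, and let $S=C(g)\cap A^2$. The identity is a
non-regular element of $S$, so Proposition \ref{prop:key} gives
$|S|\geq1/\eta$. It also shows that at least half of $S$ is regular. Thus
\begin{equation}\label{eq:rich}
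C(g)\text{ contains at least }\frac1{2\eta}
\text{ regular elements of }A^2.
\end{equation}

Let $\mathcal T$ be the set of tori containing a regular element of $A^2$.
If $T\in\mathcal T$ and $a\in A$, then $aTa^{-1}$ contains a regular element
of $A^4$. Hence $aTa^{-1}\in\mathcal T$, by (T1) and \eqref{eq:rich}. Since
$A$ generates $G$, the set $\mathcal T$ is invariant under conjugation by
all of $G$.

By \eqref{eq:eta}, $|A\cap Z_1|\leq\eta|A|<|A|$, so $A$ contains a regular
element $g_0$. The tori in $\mathcal T$ then cover the conjugacy class of
$g_0$. By (T2) and (T3),
\[
|\mathcal T|\geq\frac{|G|}{n!\,|C(g_0)|}\gg\frac{|G|}{q^{n-1}}.
\]
Distinct tori share no regular element, so \eqref{eq:rich} gives
$|A^2|\geq|\mathcal T|/(2\eta)$.
\end{proof}

\section{Growth of large sets}\label{sec:large}

The factor $q^{n-1}$ lost in Corollary \ref{cor:pivot} is recovered by
quasirandomness. We include the standard proofs.

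\begin{lem}\label{lem:degree}
Every non-trivial complex representation of $G$ has dimension at least
$m:=q^{n-1}/4$.
\end{lem}
\begin{proof}
Let $U\cong\F^{n-1}$ be the group of matrices
$\left(\begin{smallmatrix}I&v\\0&1\end{smallmatrix}\right)$. The kernel of
the representation consists of scalar matrices, so some non-trivial
character of $U$ occurs in it. So do all conjugates of this character under
the normaliser of $U$.

Conjugation by $\diag(h,\det h^{-1})$, where $h\in\GL_{n-1}(\F)$, acts on $U$
by $v\mapsto(\det h)hv$. If $n\geq3$, then already $\SL_{n-1}(\F)$ permutes
the $q^{n-1}-1$ non-trivial characters transitively. If $n=2$, the action is
multiplication by squares, and the orbit has at least $(q-1)/2$ elements.
\end{proof}

\begin{prop}\label{prop:gowers}
If $A\subset G$ is symmetric and $B\subset G$ is non-empty, then
\[
|AB|\geq\frac12\min\left(|G|,\frac{m|A||B|}{|G|}\right).
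\]
\end{prop}
\begin{proof}
Define $Pf(x)=\sum_{a\in A}f(a^{-1}x)$ for $f:G\to\mathbb{C}$. The operator
$P$ is self-adjoint, commutes with right translations, and satisfies
$\tr P^2=|G||A|$. Each eigenspace of $P$ on the functions of mean zero is a
representation of $G$ with no non-zero fixed vector, and so has dimension at
least $m$. Hence the corresponding eigenvalue $\mu$ satisfies
$m\mu^2\leq|G||A|$.

Splitting $1_B$ into a constant and a function of mean zero, we obtain
\[
\sum_{x\in G}(P1_B(x))^2\leq\frac{|A|^2|B|^2}{|G|}+\frac{|G||A||B|}{m}.
\]
The function $P1_B$ is supported on $AB$ and has sum $|A||B|$. By the
Cauchy--Schwarz inequality, the left side is at least $|A|^2|B|^2/|AB|$.
Thus
\[
\frac1{|AB|}\leq\frac1{|G|}+\frac{|G|}{m|A||B|}.\qedhere
\]
\end{proof}

\section{Conclusions and final remarks}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
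Let $\delta_0=c/(r^2+9)$ and $K=|A^3|/|A|$. If $q\leq2n^2$, then $|G|$ is
bounded and the statement is trivial. Assume that $q>2n^2$.

Suppose first that $A$ is symmetric. We show that
\begin{equation}\label{eq:sym}
K\gg\min\left(|G|/|A|,\ |A|^{\delta_0}\right).
\end{equation}
By Lemma \ref{lem:Z}, Proposition \ref{prop:nonconc} with $k=10$, and Lemma
\ref{lem:ruzsa}(b),
\[
\eta\ll K^{r^2+8}|A|^{-c}.
\]
So \eqref{eq:sym} holds whenever $K\eta\gg1$, and in particular whenever
$\eta>1/2$. If $\eta\leq1/2$, Corollary \ref{cor:pivot} gives
$m|A^2|/|G|\gg1/\eta$. Proposition \ref{prop:gowers} with $B=A^2$ then gives
\[
K|A|=|A^3|\gg\min\left(|G|,\ |A|/\eta\right).
\]
Thus either $K\gg|G|/|A|$ or $K\eta\gg1$, and \eqref{eq:sym} follows.

For general $A$, let $A'=A\cup A^{-1}\cup\{1\}$, so that
$|A|\leq|A'|\leq3|A|$. By Lemma \ref{lem:ruzsa}(a), and by \eqref{eq:sym}
applied to $A'$,
\[
27K^3\geq\frac{|(A')^3|}{|A'|}
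\gg\min\left(|G|/|A|,\ |A|^{\delta_0}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the main theorem]
Apply Theorem \ref{thm:general} with $n=3$ and $q=p$. The hypothesis gives
$|G|/|A|>|G|^{\epsilon}\geq|A|^{\epsilon}$, so we may take
$\delta=\frac13\min(\epsilon,\delta_0)$.
\end{proof}

\subsection{Final remarks}
The brevity of the proof is paid for in the exponent. Our
$\delta_0=1/(r(r^2+9)2^r)$ is explicit but tiny: for $n=3$ we have $r=5005$.
Good numerical bounds still call for dimensional estimates, as in
\cite{BDH1} and \cite{BDH2}. It would be interesting to know whether an
equally short argument gives Proposition \ref{prop:nonconc} with $1/c$
polynomial in $r$.

We have treated only generating sets. The description in
\cite[Thm.~1.1]{He2} of non-growing sets that generate a proper subgroup of
$\SL_3(\mathbb{Z}/p\mathbb{Z})$ is a separate result, which we neither use
nor reprove.

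\end{document}
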